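\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}

\usepackage{bm}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\x}{\boldsymbol{x}}
\newcommand{\T}{^{\mathrm{T}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{A Universal Crossover Law for Squeezed Few-Body Systems from Correlated Gaussians}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
When a few-body system is squeezed from three dimensions to two or one, its binding energy follows a curve that resembles an avoided crossing. This has been observed numerically for two and three particles. We prove a quantitative law behind the observation. It holds for the ground state of any number of particles with arbitrary masses, bound by attractive Gaussians or superpositions of them, at any strength including resonance. The whole crossover curve lies between two avoided-crossing hyperbolas. One is fixed by the radius of the untrapped system and the other by the binding energies in integer dimensions. The effective gap of the crossing never decreases along the curve, and for many bosons with Gaussian forces the normalized curve converges to the upper hyperbola. We also prove that squeezing never lowers a cluster separation energy, and that sequential and simultaneous squeezing are ordered at every trap frequency. A repulsive core can violate the law.
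\end{abstract}

\maketitle

\section{Introduction}

The binding of a few quantum particles depends strongly on the number of dimensions in which they move. Experiments reduce this number gradually, by tightening a trap in one or two directions. One would therefore like to know how much of the passage between integer dimensions is independent of the interaction, the masses and the number of particles.

For two particles with a zero-range interaction the passage is known exactly. At resonance the trap creates a dimer with binding energy $0.244\,\hbar\omega$ for one confined direction and $0.606\,\hbar\omega$ for two~\cite{Petrov2001,Bloch2008}. For three particles, solutions of the integral equations show that confinement removes the shallow Efimov states and stabilizes the deepest trimer~\cite{Levinsen2014,Sandoval2018}.

M{\o}ller, Fedorov, Jensen and Zinner~\cite{Moller2018} followed finite-range systems from three dimensions to one with fully correlated Gaussians. They treated two and three identical bosons, Cs-Cs-Li and K-K-Rb. In each case the energy changed rapidly when the trap length reached the size of the state, at about the same length for sequential and simultaneous squeezing. They compared this behavior to an avoided crossing. Garrido and Jensen later related the trap length to a non-integer dimension~\cite{Garrido2019,Garrido2020,Garrido2020b}. They found numerically that an oscillator model with the same radius as the real system gives a useful translation. Their oscillator model is the closest antecedent of our result. As far as we know, none of this work bounds the shape of the finite-range crossover for general $N$.

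Here we prove that the oscillator is an extremal case. Let
\begin{equation}
 F(\Omega,\nu)=\Omega+\nu-\sqrt{\Omega^2+\nu^2}\; .
 \label{eq:F}
\end{equation}
This is the lower branch of an avoided crossing between levels $\nu$ and $\nu+2\Omega$ with coupling $\nu$. For the transition 3D $\to$ 2D, our main theorem gives
\begin{equation}
 F\Big(\frac{\hbar\omega}{2},\nu_0\Big)\le\frac{B(\omega)-B_3}{N-1}
 \le F\Big(\frac{\hbar\omega}{2},\frac{B_2-B_3}{N-1}\Big)
 \label{eq:headline}
\end{equation}
at every frequency $\omega$. Here $B(\omega)$ is the ground-state binding energy in the trap and $B_d$ is its value in $d$ dimensions. The parameter $\nu_0$ is set by the size of the free three-dimensional state about its center of mass $\vec R$,
\begin{equation}
 \nu_0=\frac{3(N-1)\hbar^2}{4\sum_i m_i\av{|\vec r_i-\vec R|^2}}\; .
 \label{eq:nu0}
\end{equation}
We set $\nu_0=0$ if the free system has no state below its continuum. Analogous bounds hold for 3D $\to$ 1D and 2D $\to$ 1D.

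Reference~\cite{Moller2018} used correlated Gaussians as a variational basis, whereas we use an exact expansion in them with positive coefficients. Such expansions are known from the polaron problem~\cite{MV2020}. The log-supermodularity of their determinant weights has been exploited for polarons and random surfaces~\cite{BMSV,Sellke2024,Ordering2026}, and Lemma~\ref{lem:super} adapts that idea. Other correlation inequalities for Schr\"odinger operators are given in Ref.~\cite{Miyao}. The new step is a differential inequality for the width of the squeezed state, which integrates to the crossover law.

\section{Methods}

\subsection{Jacobi Coordinates and Interactions}

Consider $N\ge2$ particles in $D\le3$ dimensions and put $n=N-1$. All particles feel the same trap frequency $\omega_c\ge0$ in the Cartesian direction $c$, so the center of mass separates. We use Jacobi coordinates $\x\in\mathbb R^{Dn}$ scaled so that $|\x|^2=2\hbar^{-2}\sum_i m_i|\vec r_i-\vec R|^2$. With $\Omega_c=\hbar\omega_c/2$, the internal Hamiltonian is
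\begin{equation}
 H=-\nabla^2+\sum_c\Omega_c^2\,\x\T P_c\x-\sum_{i<j}W_{ij}(|\vec\xi_{ij}|^2)\; .
 \label{eq:H}
\end{equation}
The matrix $P_c$ projects on the $n$ coordinates of direction $c$. The pair vector is $\vec\xi_{ij}=\sqrt{2\mu_{ij}}\,(\vec r_i-\vec r_j)/\hbar$, where $\mu_{ij}$ is the reduced mass. Its component in direction $c$ has the form $e\T\x$, with $e$ a unit vector in the range of $P_c$.

Except in Sec.~\ref{sec:AA}, we assume that
\begin{equation}
 W_{ij}(u)=\int_{(0,\infty)}e^{-\gamma u}\,\dd\rho_{ij}(\gamma)
 \label{eq:class}
\end{equation}
with finite positive measures $\rho_{ij}$. Some $W_{ij}$ may vanish, provided that the others connect all the particles. Each $W_{ij}$ is bounded, nonincreasing and convex. The class contains the attractive Gaussian potential. It also contains the exponential potential, since
\[
 e^{-\sqrt u}=\frac1{2\sqrt\pi}\int_0^\infty e^{-\gamma u}\,\gamma^{-3/2}e^{-1/4\gamma}\,\dd\gamma\; .
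\]

We write $E(H)$ for the bottom of the spectrum. The binding energy is measured from the zero-point energy,
\begin{equation}
 B=n\sum_c\Omega_c-E(H)\; .
\end{equation}
A ground state is unique and positive whenever it exists~\cite{RS4}. It is therefore symmetric in identical particles, and the results cover bosons as well as distinguishable particles.

\subsection{Correlated Gaussian Expansion}

It is convenient to study the larger family
\begin{equation}
 H(t,\lambda)=-\nabla^2+\sum_l t_l\,\x\T Q_l\x-\sum_p\lambda_pW_p(\x\T A_p\x)\; .
 \label{eq:family}
\end{equation}
The matrices $Q_l$ and $A_p$ are positive semidefinite, the $W_p$ have the form~\eqref{eq:class}, and $t_l,\lambda_p\ge0$. A function $h$ is \emph{supermodular} if $h(y\vee y')+h(y\wedge y')\ge h(y)+h(y')$, where $\vee$ and $\wedge$ are the componentwise maximum and minimum. The gain from raising some of the variables then grows when the others are raised.

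\begin{lemma}\label{lem:super}
The function $-E(H(t,\lambda))$ is supermodular in $y=(t,\lambda)$.
\end{lemma}

\begin{proof}
Each $W_p$ is a uniform limit of finite positive sums of exponentials, and $E$ is continuous under uniform changes of the potential. Giving each exponential its own coupling, we may assume that $W_p(u)=e^{-u}$ and $\lambda_p>0$.

Let $g=e^{-|\x|^2}$. We first note that
\begin{equation}
 -E=\lim_{T\to\infty}T^{-1}\ln\av{g|e^{-TH}|g}\; .
 \label{eq:limit}
\end{equation}
Indeed, suppose that the spectral measure of $g$ is supported in $[E',\infty)$. The kernel of $e^{-TH}$ is positive, so $\|e^{-TH}h\|=O(e^{-TE'})$ whenever $|h|$ is bounded by a multiple of $g$. Such $h$ are dense, and hence $E\ge E'$.

Let $U$ be the potential in Eq.~\eqref{eq:family} and put $\tau=T/M$. By Trotter's formula, the matrix element in Eq.~\eqref{eq:limit} is the limit for $M\to\infty$ of
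\[
 Z(y)=\av{g|(e^{\tau\nabla^2}e^{-\tau U})^M|g}\; .
\]
At each time step $j$, expand $\exp(\tau\lambda_pe^{-\x_j\T A_p\x_j})$ in its power series, with index $k_{jp}$. Every term is then a Gaussian integral over the discretized path. This gives $Z(y)=\sum_kz(y,k)$, where
\begin{align}
 z(y,k)&=C\,(\det\mathcal M)^{-1/2}\prod_{j,p}\frac{(\tau\lambda_p)^{k_{jp}}}{k_{jp}!}\; ,\\
 \mathcal M&=\mathcal M_0+\sum_lt_l\mathcal Q_l+\sum_{j,p}k_{jp}\mathcal A_{jp}\; .
\end{align}
Here $C>0$, the matrix $\mathcal M_0$ is positive definite, and $\mathcal Q_l$ and $\mathcal A_{jp}$ are positive semidefinite. None of them depends on $y$ or $k$.

Take two of the variables $(t,k)$, regarded as continuous, with coefficient matrices $\mathcal A$ and $\mathcal A'$. The mixed second derivative of $-\ln\det\mathcal M$ is
\[
 \mathrm{tr}\,(\mathcal M^{-1}\mathcal A\,\mathcal M^{-1}\mathcal A')\ge0\; .
\]
Thus $-\ln\det\mathcal M$ is supermodular. So are $k_{jp}\ln\lambda_p$ and all functions of a single variable. It follows that
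\[
 z(y,k)\,z(y',k')\le z(y\vee y',k\vee k')\,z(y\wedge y',k\wedge k')\; .
\]

We now use the four functions theorem~\cite{AD1978}. If nonnegative functions on a finite distributive lattice obey $h_1(k)h_2(k')\le h_3(k\vee k')h_4(k\wedge k')$ for all $k,k'$, then $\sum h_1\sum h_2\le\sum h_3\sum h_4$. Applying it to boxes of indices $k$ of increasing size gives
\[
 Z(y)Z(y')\le Z(y\vee y')Z(y\wedge y')\; .
\]
Let $M\to\infty$ and use Eq.~\eqref{eq:limit}.
\end{proof}

The same expansion shows that squeezing one coordinate costs no more energy than it does in an oscillator of the same width.

\begin{lemma}\label{lem:trial}
Let $H$ be of the form~\eqref{eq:family} with a normalized ground state $\psi$. Let $\xi=e\T\x$ with $|e|=1$, and suppose that $s=\av{\xi^2}$ is finite. With $\kappa=1/(2s)$, we have for all $t\ge0$
\begin{equation}
 E(H+t\xi^2)-E(H)\le\sqrt{\kappa^2+t}-\kappa\; .
 \label{eq:trial}
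\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the $L^2$ closure of the positive combinations of centered Gaussians $e^{-\x\T A\x}$ with $A>0$. Both $e^{\tau\nabla^2}$ and $e^{-\tau U}$ preserve $\mathcal C$, so $e^{-TH}$ does too. Since $e^{-T(H-E)}g\to\av{\psi|g}\psi$, we have $\psi\in\mathcal C$.

The square of a positive combination of centered Gaussians is another such combination. Under it, $\xi$ is distributed as a mixture of centered normal laws. This property survives the limit, because tightness of the mixtures implies tightness of their random variances. Under $\psi^2$, therefore, $\xi$ is normal with a random variance $v$, and $\mathbb E\,v=s$.

Use the trial function $\chi\psi$ with $\chi=e^{-a\xi^2/2}$ and $a\ge0$. In this state the mean of $\xi^2$ is
\[
 s_a=\frac{\mathbb E\,v(1+2av)^{-3/2}}{\mathbb E\,(1+2av)^{-1/2}}
 \le\mathbb E\,\frac{v}{1+2av}\le\frac{s}{1+2as}\; .
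\]
The first inequality holds because $v/(1+2av)$ increases with $v$ while $(1+2av)^{-1/2}$ decreases. The second is Jensen's inequality. The identity $\av{\chi\psi|H-E|\chi\psi}=\int|\nabla\chi|^2\psi^2$ now gives
\[
 E(H+t\xi^2)-E(H)\le(a^2+t)s_a\le\frac{a^2+t}{2(\kappa+a)}\; .
\]
The choice $a=\sqrt{\kappa^2+t}-\kappa$ yields Eq.~\eqref{eq:trial}.
\end{proof}

\subsection{Widths of the Squeezed State}

We return to Eq.~\eqref{eq:H}. The following facts are proved in Appendix~\ref{app:limits}.

\begin{lemma}\label{lem:exist}
If at most two directions are unconfined, then $E(H)$ is an isolated eigenvalue. The binding energy is continuous as frequencies decrease to zero. If some frequencies tend to infinity, it tends to the binding energy of the system with those directions removed.
\end{lemma}

For a unit vector $e$ in the range of $P_c$, define
\begin{equation}
 s_e=\av{(e\T\x)^2}\; ,\qquad \nu_e^2=\frac1{4s_e^2}-\Omega_c^2\; .
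 \label{eq:nue}
\end{equation}
If there is no trap and no isolated ground state, we set $s_e=\infty$ and $\nu_e=0$. For a harmonic interaction $\nu^2|\x|^2$, one would have $\nu_e=\nu$ in every trap.

\begin{theorem}\label{thm:width}
Each $s_e$ is nonincreasing in every trap frequency, and for $\Omega_c>0$
\begin{equation}
 \frac{\partial s_e}{\partial(\Omega_c^2)}\le-2s_e^3\; .
 \label{eq:diff}
\end{equation}
Each $\nu_e^2$ is nonnegative and nondecreasing in every trap frequency.
\end{theorem}

\begin{proof}
Put $\xi=e\T\x$. For an isolated ground state,
\[
 s_e=\lim_{t\downarrow0}t^{-1}[E(H+t\xi^2)-E(H)]\; .
\]
The quotient is at most $s_e$ by the variational principle. For the reverse bound, replace $\xi^2$ by $\min(\xi^2,L)$, use first-order perturbation theory, and let $L\to\infty$. By Lemma~\ref{lem:super}, the quotient does not increase when a nonnegative quadratic form is added to $H$. The same is therefore true of $s_e$. This proves the first claim.

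Now let $\Omega_c>0$ and consider
\[
 H+t_1\xi^2+t_2\,\x\T(P_c-ee\T)\x\; .
\]
Both perturbations are form bounded relative to $H$. Hence $E$ is analytic near $t_1=t_2=0$~\cite{Kato}, and $s_e=\partial E/\partial t_1$. The right side of Eq.~\eqref{eq:trial} equals $ts_e-t^2s_e^3+O(t^3)$, so $\partial s_e/\partial t_1\le-2s_e^3$. Since $P_c-ee\T\ge0$, the first paragraph gives $\partial s_e/\partial t_2\le0$. The sum of these two inequalities is Eq.~\eqref{eq:diff}.

Equation~\eqref{eq:diff} says that $\nu_e^2$ is nondecreasing for $\Omega_c>0$. By the first claim, its limit as $\Omega_c\downarrow0$ is at least its value at $\Omega_c=0$, which is nonnegative. Monotonicity in the other frequencies also follows from the first claim.
\end{proof}

Thus squeezing one direction never widens the system in another. In ordinary units, if $X$ is the separation of a pair along a confined direction and $b=\sqrt{\hbar/\mu_{ij}\omega_c}$, then $\av{X^2}^{-2}-4b^{-4}$ can only grow as the trap is tightened.

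\section{Results}

We first derive the crossover law and compare the different ways of squeezing. We then turn to particular systems, in order of particle number.

\subsection{Universality in $N$-body Systems}

Let $q$ directions be confined with a common $\Omega$, while the other $D-q\ge1$ remain free. This covers 3D $\to$ 2D, 3D $\to$ 1D and 2D $\to$ 1D. There are $m=qn$ squeezed modes. The gain in binding per mode and its final value are
\begin{equation}
 f(\Omega)=\frac{B(\Omega)-B_D}{m}\; ,\qquad
 \Gamma=\frac{B_{D-q}-B_D}{m}\; .
\end{equation}
Choose an orthonormal basis in the range of each squeezed $P_c$, and let $\sigma$ be the average of the $m$ widths $s_e$. We define three effective gaps,
\begin{gather}
 \alpha=\frac{f(2\Omega-f)}{2(\Omega-f)}\; ,\qquad
 \nu=\sqrt{\frac1{4\sigma^2}-\Omega^2}\; ,\nonumber\\
 \beta=\sqrt{(\Gamma-f)(2\Omega+\Gamma-f)}\; .
\end{gather}
They are the parameters of the oscillators that reproduce, respectively, the binding already gained, the present width, and the binding still to be gained. Finally, let
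\begin{equation}
 \nu_*^2=-\frac1n\sum_{i<j}\av{W_{ij}'(|\vec\xi_{ij}|^2)}_{D-q}\; ,
\end{equation}
where the expectation is taken in the ground state in $D-q$ dimensions. The value $\nu_*=\infty$ is allowed.

\begin{theorem}[Crossover law]\label{thm:main}
For any $N$, any masses and any interactions of the form~\eqref{eq:class}, the functions $\alpha$, $\nu$ and $\beta$ are nondecreasing for $\Omega>0$, and
\begin{equation}
 \nu(0)\le\alpha\le\nu\le\beta\le\nu_*\; ,\qquad\alpha\le\Gamma\le\beta\; .
 \label{eq:chain}
\end{equation}
In particular,
\begin{gather}
 F(\Omega,\nu(0))\le f(\Omega)\le F(\Omega,\Gamma)\; ,\label{eq:law}\\
 \Gamma-f(\Omega)\le\sqrt{\Omega^2+\nu_*^2}-\Omega\; .\label{eq:tail}
\end{gather}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:width} and convexity of the cube give
\[
 \frac{\dd\sigma}{\dd(\Omega^2)}\le-\frac2m\sum_es_e^3\le-2\sigma^3\; .
\]
Also $\sigma(\Omega)\le\sigma(0)$. Hence $\nu$ is real and nondecreasing on $[0,\infty)$. The Hellmann-Feynman theorem gives
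\begin{equation}
 f'(\Omega)=1-2\Omega\sigma=1-\frac{\Omega}{\sqrt{\Omega^2+\nu(\Omega)^2}}\; .
 \label{eq:HF}
\end{equation}
In particular $0\le f<\Omega$ and $f\le\Gamma$, so $\alpha$ and $\beta$ are well defined.

The right side of Eq.~\eqref{eq:HF} is $(\partial_1F)(\Omega,\nu(\Omega))$, where $\partial_k$ denotes the derivative in the $k$th argument. The function $\partial_1F$ increases with its second argument. Integration from $0$ to $\Omega$ therefore gives
\[
 F(\Omega,\nu(0))\le f(\Omega)\le F(\Omega,\nu(\Omega))\; .
\]
The definition of $\alpha$ is equivalent to $f=F(\Omega,\alpha)$, and $\partial_2F>0$. Thus $\nu(0)\le\alpha\le\nu$. Differentiating $f=F(\Omega,\alpha)$, we find
\[
 (\partial_2F)(\Omega,\alpha)\,\alpha'=(\partial_1F)(\Omega,\nu)-(\partial_1F)(\Omega,\alpha)\ge0\; .
\]
By Lemma~\ref{lem:exist}, $f\to\Gamma$ as $\Omega\to\infty$, and then $\alpha\to\Gamma$ as well. This proves $\alpha\le\Gamma$ and Eq.~\eqref{eq:law}.

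Next put $\delta=\Gamma-f$. Integrate Eq.~\eqref{eq:HF} from $\Omega$ to infinity, bounding $\nu$ from below by $\nu(\Omega)$. The result is $\Omega+\delta\ge\sqrt{\Omega^2+\nu^2}$, which is $\beta\ge\nu$. It also gives
\[
 (\beta^2)'=2\Omega\left(\frac{\Omega+\delta}{\sqrt{\Omega^2+\nu^2}}-1\right)\ge0\; .
\]
Since $\beta(0)=\Gamma$, we obtain $\beta\ge\Gamma$.

For the last inequality assume $\nu_*<\infty$. As a trial function, take the ground state in $D-q$ dimensions times $e^{-\eta|\x_\perp|^2/2}$, where $\x_\perp$ contains the squeezed coordinates. Convexity gives $W(u+w)\ge W(u)+W'(u)w$, and the squeezed part of each $|\vec\xi_{ij}|^2$ has mean $q/(2\eta)$. Hence
\[
 E\le-B_{D-q}+m\left(\frac\eta2+\frac{\Omega^2+\nu_*^2}{2\eta}\right).
\]
The choice $\eta=\sqrt{\Omega^2+\nu_*^2}$ gives Eq.~\eqref{eq:tail}, which is $\beta\le\nu_*$.
\end{proof}

For $D=3$, rotational symmetry gives $\nu(0)=\nu_0$, and $q=1$ yields Eq.~\eqref{eq:headline}. For identical particles with harmonic forces, all quantities in Eq.~\eqref{eq:chain} coincide.

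The theorem locates the transition using only data from integer dimensions. If $f(\Omega_{1/2})=\Gamma/2$, then Eqs.~\eqref{eq:law} and \eqref{eq:tail} give
\begin{equation}
 \frac34\,\Gamma\le\Omega_{1/2}\le\frac{\nu_*^2}{\Gamma}-\frac\Gamma4\; .
\end{equation}

It also limits how abrupt the transition can be. Monotonicity of $\beta$ shows that the frequencies at which $f/\Gamma$ equals $0.1$ and $0.9$ obey
\begin{equation}
 \Omega_{0.9}\ge9\,\Omega_{0.1}+4\Gamma\; .
\end{equation}
The trap length must therefore shrink by more than a factor of three between these points. Moreover, $\beta\ge\Gamma$ means that the final plateau is approached no faster than $1/\omega$.

\subsection{Sequential and Simultaneous Squeezing}

Write $f_{32}$, $f_{31}$ and $f_{21}$ for the function $f$ in the three transitions. For a partition $a$ of the particles into clusters, let $B^{a}$ be the binding energy with the interactions between clusters removed. Then $B-B^a$ is the separation energy in that channel.

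\begin{theorem}\label{thm:order}
Every separation energy $B-B^a$ is nondecreasing in every trap frequency. Furthermore, for all $\Omega$,
\begin{equation}
 F(\Omega,\nu_0)\le f_{32}\le f_{31}\le f_{21}\le F\Big(\Omega,\frac{B_1-B_2}{n}\Big).
 \label{eq:order}
\end{equation}
In particular, $B_1-B_2\ge B_2-B_3\ge n\nu_0$.
\end{theorem}

\begin{proof}
Insert a coupling $\lambda_{ij}$ in front of each $W_{ij}$. The zero-point energy is a sum of functions of one frequency each. Lemma~\ref{lem:super} therefore shows that $B$ is supermodular in the frequencies and couplings together. The difference $B-B^a$ is the gain from raising the couplings between clusters from $0$ to $1$, so it is nondecreasing in the frequencies.

For the same reason, $B(\Omega_x,\Omega,0)-B(\Omega_x,0,0)$ is nondecreasing in $\Omega_x$. At $\Omega_x=0$ it equals $nf_{32}$, and at $\Omega_x=\Omega$ it equals $2nf_{31}-nf_{32}$. As $\Omega_x\to\infty$ it tends to $nf_{21}$. Thus $f_{32}\le2f_{31}-f_{32}\le f_{21}$, which gives the middle inequalities in Eq.~\eqref{eq:order}. The outer ones are Eq.~\eqref{eq:law}. The last claim follows as $\Omega\to\infty$.
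\end{proof}

Equation~\eqref{eq:order} makes precise the observation in Ref.~\cite{Moller2018} that the transition region depends little on the way the system is squeezed. All three curves lie between the same two hyperbolas, in a fixed order.

\subsection{AA-system}\label{sec:AA}

A resonant dimer has $B_3=0$ and $\nu_0=0$. Theorem~\ref{thm:main} still applies, but for weak traps its upper bound can be sharpened. Define
\[
 \phi_\epsilon(t)=e^{\epsilon t}\prod_c\left(\frac{2\Omega_ct}{\sinh2\Omega_ct}\right)^{1/2},
\]
where free directions contribute a factor one. The energy $\epsilon$ of the resonant zero-range dimer solves~\cite{Bloch2008}
\begin{equation}
 \int_0^\infty t^{-3/2}\,[\phi_\epsilon(t)-1]\,\dd t=0\; .
 \label{eq:zr}
\end{equation}
In a nonzero trap the integral increases with $\epsilon$, is negative at $\epsilon=0$, and diverges as $\epsilon\uparrow\sum_c\Omega_c$. There is thus a unique root, and it lies between these values.

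\begin{theorem}\label{thm:dimer}
Let $N=2$ and $D=3$. Let $W\ge0$ be any bounded function with $-\nabla^2-W\ge0$. Then $E(H)\ge\epsilon$ in every nonzero trap.
\end{theorem}

\begin{proof}
The function $\ln\phi_\epsilon$ is concave, starts from zero with positive slope, and tends to $-\infty$. Hence $\phi_\epsilon-1$ changes sign once, from positive to negative, at some $t_0$. For every $r$ we then have
\[
 [\phi_\epsilon(t)-1]\,[e^{-r^2/4t}-e^{-r^2/4t_0}]\le0\; .
\]
Together with Eq.~\eqref{eq:zr}, this gives
\begin{equation}
 \int_0^\infty\frac{e^{-r^2/4t}\phi_\epsilon(t)}{(4\pi t)^{3/2}}\,\dd t
 \le\int_0^\infty\frac{e^{-r^2/4t}}{(4\pi t)^{3/2}}\,\dd t=\frac1{4\pi r}\; .
 \label{eq:green}
\end{equation}

Let $H_0$ be the trap Hamiltonian without interaction. In each direction, Mehler's kernel has the prefactor $[\Omega_c/(2\pi\sinh2\Omega_ct)]^{1/2}$ and the exponent
\[
 -\frac{\Omega_c}4\big[(x-x')^2\coth\Omega_ct+(x+x')^2\tanh\Omega_ct\big]\; .
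\]
The exponent is at most $-(x-x')^2/4t$. The positive kernel of $(H_0-\epsilon)^{-1}$ is therefore bounded by the left side of Eq.~\eqref{eq:green}, with $r=|\x-\x'|$. It follows that
\[
 \|\sqrt W(H_0-\epsilon)^{-1}\sqrt W\|\le\|\sqrt W(-\nabla^2)^{-1}\sqrt W\|\le1\; .
\]
The Birman-Schwinger principle~\cite{RS4} gives $H_0-W\ge\epsilon$.
\end{proof}

The zero-range values quoted in the Introduction are thus upper bounds on the binding energy at every trap width, for all bounded attractive potentials up to their first resonance.

Reference~\cite{Moller2018} studied three potentials for this system. The Gaussian and the exponential obey Theorems~\ref{thm:width}--\ref{thm:dimer}. The remaining one has a repulsive core. In units of the range $r_0$ and the energy $\hbar^2/2\mu r_0^2$, it corresponds to
\begin{equation}
 W(u)=S\,(e^{-u}-2e^{-4u})\; ,
 \label{eq:core}
\end{equation}
with resonance at $S=4.188$~\cite{Moller2018}. It behaves differently.

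\begin{proposition}\label{prop:core}
Consider the dimer with potential~\eqref{eq:core}, $0<S\le4.3$, confined in one direction. Then $B(\Omega)\to B_2$ as $\Omega\to\infty$, but $B(\Omega)>B_2$ for all sufficiently large $\Omega$.
\end{proposition}

The proof is in Appendix~\ref{app:core}. This binding energy overshoots its two-dimensional value and is not monotonic. The positivity of the measure in Eq.~\eqref{eq:class} can therefore not be dropped from Theorem~\ref{thm:main}.

\subsection{AAA-, AAB-, ABB- and Larger Systems}

All three-body calculations in Ref.~\cite{Moller2018} use attractive Gaussians. In the Cs-Cs-Li model the heavy atoms do not interact, but they are connected through the light one. Theorems~\ref{thm:width}--\ref{thm:order} thus apply to the ground state of each of these systems. In particular, the distance from the ground-state trimer to the atom-dimer threshold never decreases under squeezing.

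For larger systems the normalized curve loses all dependence on the interaction.

\begin{theorem}\label{thm:large}
Consider $N$ identical bosons with a fixed potential for which $W$ is a finite positive sum of exponentials. For each of the three transitions,
\begin{equation}
 \sup_{u\ge0}\left|\frac{f(u\Gamma)}{\Gamma}-\big(1+u-\sqrt{1+u^2}\big)\right|=O(N^{-1/2})\; .
 \label{eq:large}
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:large}. The upper hyperbola in Eq.~\eqref{eq:law} is therefore the best bound on the normalized curve that holds for all $N$, even for the resonant Gaussian potential alone.

\section{Conclusion and Outlook}

We have shown that the ground-state crossover is an avoided-crossing hyperbola with a gap parameter that never decreases. This holds for all particle numbers and masses when the interactions are attractive superpositions of Gaussians. It bounds the shape, position and width of the transition through quantities computed in integer dimensions. The gap $\alpha$ depends on energies alone, so its monotonicity also provides a direct check on numerical calculations.

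The law has limits. It can fail for repulsive cores, as Proposition~\ref{prop:core} shows. It also does not cover the excited levels computed in Ref.~\cite{Moller2018}, and it cannot hold for all excited levels. Already with harmonic forces, a level excited in the squeezed direction loses binding without bound. Excited Efimov trimers can be pushed into the continuum~\cite{Levinsen2014}. We leave open whether a similar law holds for fermionic ground states, where the Gaussian expansion has both signs.

\appendix

\section{Binding and Limiting Dimensions}\label{app:limits}

Here we prove Lemma~\ref{lem:exist}. First keep a single nonzero pair interaction $p$, and call the binding energy $B^p$. The relative motion of this pair separates. Take a trial function that is the oscillator ground state in the confined directions. What remains is a nonzero attractive potential in at most two dimensions, which always binds~\cite{Simon1976}. Hence $B^p>0$.

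For a partition $a$ into two clusters, choose an interacting pair $p$ that joins them. The binding energy is nondecreasing and, by Lemma~\ref{lem:super}, supermodular in the couplings. It vanishes when all couplings vanish. Therefore
\[
 B\ge B^a+B^p>B^a\; .
\]

Let $H^a$ be the Hamiltonian without the interactions between the two clusters. Take a Ruelle-Simon partition of unity, $\sum_aJ_a^2=1$~\cite{CFKS}. Outside the unit ball, $J_a$ is homogeneous of degree zero and supported where all distances between the clusters exceed a fixed multiple of $|\x|$. The localization formula gives $H=\sum_aJ_aH^aJ_a+K$, where $K$ is a bounded function that vanishes at infinity. By Persson's theorem~\cite{CFKS}, the essential spectrum, if any, starts at or above $\min_aE(H^a)$. This exceeds $E(H)$, so $E(H)$ is an isolated eigenvalue.

The energy $E(H)$ is nondecreasing in the frequencies. It is also upper semicontinuous in them, being an infimum over compactly supported trial functions. This gives continuity as frequencies decrease to zero.

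Finally, let some frequencies tend to infinity. Deleting the corresponding components of $\vec\xi_{ij}$ can only increase $W_{ij}$, and the corresponding oscillators are bounded below by their zero-point energy. Hence $B$ is at most the lower-dimensional binding energy. Conversely, multiply any lower-dimensional trial function by the oscillator ground states. Each $W_{ij}$ is bounded and uniformly continuous, so its average over these narrow states converges uniformly to the lower-dimensional potential. This gives the matching lower bound.

\section{Repulsive Core}\label{app:core}

Here we prove Proposition~\ref{prop:core}. Since $\int_0^\infty W\,\dd u=S/2>0$, the two-dimensional problem has a bound state~\cite{Simon1976}. Write its positive radial ground state as $\varphi(u)$, where $u$ is the squared distance. It satisfies
\[
 4(u\varphi')'=(B_2-W)\varphi\; .
\]
The function $W$ rises to its maximum $3S/8$ at $u=\ln2$ and then decreases to zero. Thus $0<B_2<3S/8$, and there is a unique $u_2>\ln2$ with $W(u_2)=B_2$.

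Put $\zeta=4u\varphi'/\varphi$. Then $\zeta(0)=0$ and
\[
 \zeta'=B_2-W-\frac{\zeta^2}{4u}\le B_2-W\; .
\]
For $u\le\ln2$ this gives
\[
 \zeta\le\int_0^{\ln2}\Big(\frac{3S}8-W\Big)\dd u=S\Big(\frac{3\ln2}8-\frac1{32}\Big)<0.229\,S\; ,
\]
which is less than one. On $[\ln2,u_2]$ the function $\zeta$ does not increase. On $[u_2,\infty)$ the function $u\varphi'$ increases, so it must be negative there for $\varphi$ to be normalizable. Hence $\zeta<1$ everywhere.

It follows that $u^{-1/4}\varphi$ is strictly decreasing, so $\varphi(u)^2<2\varphi(u/4)^2$. Therefore
\[
 \int_0^\infty\!8e^{-4u}\varphi^2\,\dd u=2\!\int_0^\infty\!e^{-u}\varphi(u/4)^2\,\dd u>\!\int_0^\infty\!e^{-u}\varphi^2\,\dd u\; .
\]
This says that $\av{W'}>0$ in the state $\varphi$. Since $W''$ is bounded, the trial function $\varphi\,e^{-\Omega x^2/2}$ gives
\[
 B(\Omega)\ge B_2+\frac{\av{W'}}{2\Omega}-O(\Omega^{-2})\; ,
\]
which exceeds $B_2$ for large $\Omega$.

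With $L=\sup W'$, we also have $W(u+x^2)\le W(u)+Lx^2$. For $\Omega^2>L$ this gives $B(\Omega)\le B_2+\Omega-\sqrt{\Omega^2-L}$. Hence $B(\Omega)\to B_2$.

\section{Many Bosons}\label{app:large}

Here we prove Theorem~\ref{thm:large}. For identical particles,
\[
 \sum_{i<j}|\vec\xi_{ij}|^2=\frac N2|\x|^2\; ,\qquad
 \sum_{i<j}\nabla_{ij}^2=\frac N2\nabla^2\; ,
\]
where $\nabla_{ij}^2$ is the Laplacian in the Jacobi vector $\vec\xi_{ij}$. Put $w=-W'(0)$ and $\nu_h^2=Nw/2$. Since $-W'\le w$, we have $\nu_*\le\nu_h$. Theorem~\ref{thm:main} then gives
\begin{equation}
 f(\Omega)\le F(\Omega,\Gamma)\le F(\Omega,\nu_h)\; .
 \label{eq:up}
\end{equation}

The inequality $W(u)\ge W(0)-wu$ bounds $H$ from above by an oscillator. This yields
\[
 B(\Omega)\ge\tfrac12NnW(0)-Dn\nu_h+mF(\Omega,\nu_h)\; .
\]
Without the trap we use the Hall-Post decomposition~\cite{HallPost},
\[
 H=\frac2N\sum_{i<j}\Big[-\nabla_{ij}^2-\frac N2W(|\vec\xi_{ij}|^2)\Big]\ge n\,E_2(N/2)\; .
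\]
Here $E_2(\lambda)$ is the lowest energy of $-\nabla^2-\lambda W(|\vec\xi|^2)$ in $D$ dimensions. This potential is smooth and has a unique nondegenerate minimum. The harmonic approximation theorem~\cite{Simon1983} then gives
\[
 E_2(\lambda)=-\lambda W(0)+D\sqrt{\lambda w}+O(1)\; ,\qquad\lambda\to\infty\; .
\]
Consequently $B_D\le\frac12NnW(0)-Dn\nu_h+Cn$, with $C$ independent of $N$. Subtracting the two bounds gives
\begin{equation}
 f(\Omega)\ge F(\Omega,\nu_h)-C\; .
 \label{eq:low}
\end{equation}

Equations~\eqref{eq:up} and \eqref{eq:low} show that $0\le F(\Omega,\Gamma)-f(\Omega)\le C$ for all $\Omega$, and that $\Gamma\ge\nu_h-C$. Since $\nu_h$ is proportional to $\sqrt N$, division by $\Gamma$ gives Eq.~\eqref{eq:large}.

\end{document}
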